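\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\I}{\mathbb I}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\z}{\mathfrak z}
\newcommand{\om}{\omega^1_A}
\newcommand{\GQ}{\Gamma^{\Q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\dl}{dlog}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{RAMIFICATION THEORY FOR CYCLIC EXTENSIONS OF DEGREE $p^n$ OF ARBITRARY VALUATION RINGS}
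\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thatte constructed a Swan conductor ideal and a refined Swan conductor for Galois extensions of degree $p$ of henselian valued fields. We construct both for cyclic extensions of every degree $p^n$, in mixed and equal characteristic, with no condition on the rank, the residue field or the defect. We prove a Hasse--Arf property for the conductor and express it through logarithmic Lefschetz ideals. The refined Swan conductor is injective, and it has the precision that Kato, Leal and Saito obtained for discrete valuations. To deal with the defect, we show that every henselian valued field is existentially closed in a defectless one.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a henselian valued field of residue characteristic $p>0$ and $L|K$ a cyclic extension of degree $p^n$. For $n=1$, Thatte \cite{T16,T18} replaced the Swan conductor by an ideal, identified it with the norm of the logarithmic Lefschetz ideal, and defined a refined Swan conductor on it. For discrete valuations and all $n$, the refined Swan conductor is due to Kato \cite{K89}, and it was lifted to a finer invariant by Kato, Leal and Saito \cite{KLS}. For general valuations, Kato and Thatte \cite{KT} defined upper ramification groups and recovered Thatte's ideal from them in degree $p$. The recent conductor computations of Novacoski \cite{N} also concern characters of order $p$.

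Here we treat all $n$ and all $K$. We first work in characteristic $0$ with a primitive $p$-th root of unity $\zeta$ in $K$, and deduce the other cases at the end.

\subsection{The Invariants}
Let $A\subset K$ and $B\subset L$ be the valuation rings. Valuations are written multiplicatively, $\Gamma_K=|K^\times|$, and $\GQ_K$ is the divisible hull of $\Gamma_K$. An \emph{extension} of $K$ always means a henselian valued field extension, not necessarily algebraic. We put $\z=\zeta-1$.

Let $\chi\in H^1(K,\Q_p/\Z_p)$ be a character that cuts out $L$. For $x$ in an extension $K'$, let $\{\chi,x\}\in\Br(K')$ be the class of the cyclic algebra. It vanishes exactly when $x$ is a norm from $LK'$. Following the idea of \cite{K89}, we call $r\in\GQ_K$, $r\le1$, a \emph{bound} for $\chi$ if $\{\chi,1+z\}=0$ for all $z$ with $|z|<r$ in all extensions of $K$. Let $\tau\in\Gal(L|K)$ have order $p$. We define two ideals of $A$:
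\begin{align}
\cH_\chi&=\{0\}\cup\{c\in A\mid |c|\text{ is a bound for }\chi\},\\
\cN_\chi&=A\cap\Big(\Big\{\Big(\frac{\tau x}{x}-1\Big)\prod_{\sigma\neq1}\Big(\frac{\sigma x}{x}-1\Big)\ \Big|\ x\in L^\times\Big\}\Big)B .
\end{align}
For $\chi=0$ we put $\cN_\chi=A$. For $n=1$, $\cN_\chi$ is the ideal $\cN_\sigma$ of \cite{T18}.

Let $\gr K$ be the graded field of the valuation and $\bar x$ the leading term of $x$. We call $L|K$ \emph{log simple}, with \emph{generator} $y\in L^\times$, if $n\geq1$ and $\bar y^{p^n}\in\gr K\smallsetminus(\gr K)^p$. Totally ramified extensions of discretely valued fields are examples.

The module $\om$ of logarithmic differentials is generated by symbols $\dl x$, $x\in K^\times$. The relations say that $\dl$ is a homomorphism and that $da:=a\dl a$ (with $d0=0$) is additive on $A$. Let $E(z)=\sum_{i<p}z^i/i!$. For $f\in K$ with $|pf|<1$, let $[f)$ be the following character killed by $p$. In characteristic $p$ it is the Artin--Schreier character of $f$. In characteristic $0$ it is the character that becomes the Kummer character of $E(\z^pf)$ over $K(\zeta)$, where $\zeta$ is identified with $1/p$. The rule
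\[ \lambda(f\dl x)=\{[f),x\} \]
defines an additive map $\{f\in K\mid |pf|<1\}\otimes_A\om\to\Br(K)$ (Lemma \ref{sym}). Finally, put
\[ \rho(r)=\min(r^{1/p},\,r/|p|),\qquad \I_c=\{a\in A\mid |a|\le\max(|c|^{(p-1)/p},|p|)\},\qquad \I_\chi=\bigcup_{c\in\cH_\chi}\I_c .\]
In characteristic $p$ this means $\rho(r)=r^{1/p}$. For $c\ne0$, the ideal $\I_c$ is given by $|a|\le|c|/\rho(|c|)$.

\subsection{Main Results}
\begin{thm}\label{A} Let $K$ and $\chi$ be as in 1.1.
\begin{enumerate}[(i)]
\item Bounds exist, and every bound is at most $|c|$ for some $c\in\cH_\chi$. If $K$ is a defectless field, then $\cH_\chi$ is principal.
\item $\cN_\chi\subset\cH_\chi$, with equality if $n=1$ or $L|K$ is log simple.
\item $\cH_\chi=A\cap\bigcap_{K'}\cN_{\chi|_{K'}}$, where $K'$ runs over the extensions for which $LK'|K'$ is log simple.
\end{enumerate}
\end{thm}

\begin{thm}\label{B} Let $K$ and $\chi$ be as in 1.1.
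\begin{enumerate}[(i)]
\item For $0\neq c\in\cH_\chi$ there is a unique element $\rsw_\chi(c)\in\om/\I_c\om$ such that
\[ \{\chi,E(z)\}=-\lambda\Big(\frac zc\rsw_\chi(c)\Big) \]
for all $z$ with $|z|<\rho(|c|)$ in all extensions of $K$. It is additive in $\chi$ and compatible with extension of $K$.
\item These elements define an $A$-homomorphism $\rsw_\chi:\cH_\chi\to\om/\I_\chi\om$. For every ideal $\mathfrak b\supset\I_\chi$, the induced map $\cH_\chi/\mathfrak b\cH_\chi\to\om/\mathfrak b\om$ is injective.
\item Suppose that $\zeta\in K$ and $n\ge1$. Let $M=L^\tau$, let $\chi|_M$ be the Kummer character of $h\in M$ with $|h|\ge1$, and put $b=\z^ph/(h-1)$. If $n=1$, then $\rsw_\chi(b)=\dl(h-1)$. If $L|K$ is log simple and $h$ is best (Lemma \ref{degp}), then $\Tr_{M|K}b$ generates $\cH_\chi$ and
\[ \rsw_\chi(\Tr_{M|K}b)\equiv\dl N_{M|K}(h-1) \mod \{a\in A\mid a^2\in\I_\chi\}\,\om .\]
\end{enumerate}
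\end{thm}

\begin{thm}\label{C} Let $K$ have characteristic $p$. Then $c\in A$ lies in $\cH_\chi$ if and only if $\chi$ is given by a Witt vector $(a_0,\dots,a_{n-1})$ with $ca_i^{p^{n-1-i}}\in A$ for all $i$. For any such vector, $\rsw_\chi(c)=\sum_ica_i^{p^{n-1-i}}\dl a_i$.
\end{thm}

\begin{rem}
Theorem \ref{A}(i) is the Hasse--Arf property: the cut of $\GQ_K$ defined by the bounds comes from $\Gamma_K$. For $n=1$, Theorems \ref{A}(ii) and \ref{B}(iii) show that $\cH_\chi$ and $\rsw_\chi$ are the invariants of \cite[Theorems 1.3 and 1.5]{T18}, and $\I_\chi$ is the ideal $\I$ of \cite[\S6]{T18}. For discrete valuations, $\I_c$ is the modulus of \cite{KLS}, Theorem \ref{A}(iii) is analogous to \cite[Theorem 3.6.1]{KLS}, and the description in Theorem \ref{C} is known (see \cite[\S1]{KLS}). The construction in \cite{KLS} rests on higher class field theory, which is not used here.
\end{rem}

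\begin{rem}
Let $K=\F_p(t)((\pi))$. The elements $t\pi^{-p}$ and $t\pi^{-p}+\pi^{-p}-\pi^{-1}$ give the same character, with $\cH_\chi=(\pi^p)$. For $c=\pi^p$, the two sums in Theorem \ref{C} differ by $\pi^{p-1}\dl\pi$. So the exponent $(p-1)/p$ cannot be increased.

For the vector $(\pi^{-1},t\pi^{-2p})$ we have $\cH_\chi=(\pi^{2p})$ and $|\tau x/x-1|\le|\pi|^2$ for all $x$, so that $\cN_\chi\ne\cH_\chi$. So the base change in Theorem \ref{A}(iii) is needed.

We do not claim that the term $|p|$ in $\I_c$ is optimal. For $n>1$ we do not compare $\cH_\chi$ with the filtration of \cite{KT}, and we do not study the relative module $\omega^1_{B|A}$.
\end{rem}

\subsection{Outline}
Section 2 collects preliminaries. Section 3 removes the defect and takes the place of the filtered unions of \cite{T18}. Section 4 studies $\lambda$. In section 5 we construct the refined Swan conductor of a log simple extension, and in section 6 we descend to the general case. Reduction to a monogenic extension by base change is also the strategy of Kato and Saito \cite{KS} for discrete valuations. Theorems \ref{A} and \ref{B} are proved for $\zeta\in K$ in section 7. Section 8 treats the remaining fields and proves Theorem \ref{C}.

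\section{Preliminaries}

\subsection{Leading Terms}
We write $O(\gamma)$ for an element of absolute value at most $\gamma$. Elements $e_i$ of an extension are \emph{orthogonal} if $|\sum a_ie_i|=\max|a_ie_i|$ for all $a_i\in K$. A finite extension is defectless if and only if it has an orthogonal basis. Hence, over a defectless field, every algebraic element has a best approximation. Finite extensions of defectless fields are defectless. If $K'|K$ is finite and $\gr K'|\gr K$ is purely inseparable, then all conjugates of $x\in K'$ have the same leading term, so $N(x)$ has leading term $\bar x^{[K':K]}$.

We call $t_1,\dots,t_d\in K^\times$ \emph{$p$-independent} if the monomials $\bar t^\alpha$, $0\le\alpha_j<p$, are linearly independent over $(\gr K)^p$. In that case the $t_1^{i/p}$, $0\le i<p$, are orthogonal, and $t_1^{1/p},t_2,\dots,t_d$ are $p$-independent in $K(t_1^{1/p})$. Extensions of degree prime to $p$ and unramified extensions preserve $p$-independence.

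If $x=\sum x_i$ with $|x_i|\le|x|$, then applying $d$ to $1=\sum x_i/x$ gives
\begin{equation}\label{dsum} \dl x=\sum (x_i/x)\dl x_i .\end{equation}

\begin{lm}\label{exp} Let $K$ be defectless and $x\in K^\times$. Any finite $p$-independent family can be enlarged to one, $t_1,\dots,t_d$, for which $x=\sum_\alpha y_\alpha^pt^\alpha+O(|px|)$ with $y_\alpha\in K$ and $|y_\alpha^pt^\alpha|\le|x|$. In particular $\dl x\in\sum A\dl t_j+p\om$.
\end{lm}
\begin{proof} Let $t$ be the given family, and let $w=\sum y_\alpha t^{\alpha/p}$ be a best approximation of $x^{1/p}$ in $K'=K(t^{1/p})$. Then $t'=x-\sum y_\alpha^pt^\alpha=(x^{1/p}-w)^p+O(|px|)$. If $|t'|>|px|$, then $\bar t'$ is not a $p$-th power in $\gr K'$, because $w$ is best. In that case we add $t'$ to the family. The last claim follows from \eqref{dsum}.
\end{proof}

For $\gamma\in\GQ_K$, the notation $|w|=\gamma^-$ means that $w$ is a variable whose value is less than $\gamma$ and greater than every smaller element of $\GQ_K$. We define $\gamma^+$ similarly. The henselization of $K(w)$ is denoted by $K\gen w$. Its graded field is $(\gr K)[\bar w^{\pm1}]$.

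\subsection{Division Algebras}
We use the following known results about a central division algebra $D$ over a field $F$.
\begin{itemize}
\item If $F$ is henselian, its valuation extends to $D$ by $|x|=|\Nrd x|^{1/\deg D}$, and $[\gr D:\gr F]\le[D:F]$ \cite{TW}.
\item If a valuation of $F$ extends to $D$, then $D$ remains a division algebra over the henselization \cite{Mo}. Applied to Gauss valuations, this shows that $\Br(K)\to\Br(K\gen w)$ is injective.
\item Let $F$ have characteristic $0$. Then $H^3(F,\mu_p^{\otimes2})$ injects into $H^3(F,\Q_p/\Z_p(2))$. If $\deg D=p$, the cup product $\{D,x\}$ vanishes if and only if $x\in\Nrd(D^\times)$ \cite[Theorems 11.5 and 12.2]{MS}.
\end{itemize}

\subsection{Lefschetz Numbers}
For $x\in L^\times$ put $r(x)=|\tau x/x-1|\prod_{\sigma\ne1}|\sigma x/x-1|$.

\begin{lm}\label{kr} If $L=K(x)\ne K$, then $r(x)$ is a bound. Hence $\cN_\chi\subset\cH_\chi$.
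\end{lm}
\begin{proof} Let $f$ be the minimal polynomial of $x$. Since $\tau$ is a power of each $\sigma\neq1$, the value $\varepsilon=|\tau x/x-1|$ is the least of the $|\sigma x/x-1|$. Let $z\in K'$ with $|z|<r(x)$. By Hensel's lemma, $f(X)+zf(0)$ has a root $x(1+u)\in L\otimes K'$ with $|u|<\varepsilon$ in each factor. Its conjugates are distinct roots in each factor, so its norm is $N(x)(1+z)$.
\end{proof}

For the rest of this section let $\zeta\in K$. For a defectless cyclic extension $K'|K$ of degree $p$ with group $\gen\sigma$, put $j=\max_x|\sigma x/x-1|$. If the extension is unramified, then $j=1$. The next lemma is standard; compare \cite[\S3]{T18}.

\begin{lm}\label{degp} If $K'|K$ is ramified, its Kummer class contains an element $h$ such that $h-1$ is $p$-independent and either $|h|>1$ or $|\z^p|<|h-1|<1$. We call such an $h$ \emph{best}. A best $h$ defines a log simple extension with generator $y=h^{1/p}-1$, and $j^p=|\z^ph/(h-1)|$. In particular $|\z|\le j<1$. Moreover:
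\begin{enumerate}[(a)]
\item $|\Tr u|\le j^{p-1}|u|$ for all $u\in K'$, and some element of trace $1$ has value $j^{1-p}$.
\item $N(1+u)=1+N(u)+O(j^{p-1}|u|)$ if $|u|\le1$. This also holds for polynomials $u$ with a Gauss norm.
\end{enumerate}
\end{lm}
\begin{proof} If $h$ is $p$-independent, multiply it by a $p$-th power to get $|h|>1$. Otherwise divide $h^{1/p}$ by a best approximation in $K$, so that $|y|<1$ and $\bar y\notin\gr K$. If $|y|\le|\z|$, the equation of $y/\z$ reduces to an Artin--Schreier equation and $K'|K$ is unramified. So $|y|>|\z|$. In both cases $\bar y^p=\overline{h-1}$. The $y^i$, $0\le i<p$, are therefore orthogonal, and $j=|\sigma y/y-1|$.

Let $f$ be the minimal polynomial of $y$. The orthogonal basis $y^i/f'(y)$ has traces $0,\dots,0,1$, which gives (a). For (b), $N(1+u)-1-N(u)$ is a sum of traces of products of conjugates of $u$.
\end{proof}

Write $K=K_0\subset K_1\subset\dots\subset K_n=L$ for the subfields of $L|K$. If $L|K$ is defectless, let $j_i$ be the invariant of $K_i|K_{i-1}$, and put $j_0=1$.

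\begin{lm}\label{tower} Let $L|K$ be defectless with $j_1<1$.
\begin{enumerate}[(a)]
\item $j_{i+1}^2\le j_i$ for all $i<n$.
\item If $L|K$ is log simple with generator $y$, then $j_{i+1}^p<j_i$ for all $i<n$, and $j_{n-k+1}=|\sigma y/y-1|^{p^{k-1}}$ for $\sigma$ of order $p^k>1$. Hence $r(y)=j_n\prod_{i=1}^nj_i^{p-1}$.
\end{enumerate}
\end{lm}
\begin{proof} (a) The inertia group is all of $\Gal(L|K)$, so every layer is ramified. We may assume $n=2$ and $i=1$. Let $h=\alpha^p$ be best for $L|K_1$. If $|h|>1$, then $j_2=|\z|\le j_1$. Otherwise let $\sigma$ generate $\Gal(L|K)$ and put $g=\sigma\alpha/\alpha\in K_1$. From $g^p=\sigma h/h$ we get $|g-1|\le|h-1|^{1/p}=|\z|/j_2$. Since $N_{K_1|K}(g)$ is a primitive $p$-th root of unity, Lemma \ref{degp}(b) gives $|\z|\le\max(j_1^{p-1}|\z|/j_2,\ |\z|^p/j_2^p)$. Thus $j_2\le j_1^{p-1}$ or $j_2^p\le|\z|^{p-1}\le j_1^{p-1}$. Either inequality implies the claim.

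(b) Put $\varepsilon_\sigma=|\sigma y/y-1|<1$. By orthogonality, $|\sigma x-x|\le\varepsilon_\sigma|x|$ for all $x\in L$. Expanding $\sigma^p-1$ in powers of $\sigma-1$ gives $\varepsilon_{\sigma^p}<\varepsilon_\sigma$ for $\sigma\ne1$. So $j_n=\varepsilon_\tau<\varepsilon_\sigma$ if $\sigma^p\neq1$. For such $\sigma$, the generator $y'=N_{L|K_{n-1}}y$ of $K_{n-1}|K$ satisfies $|\sigma y'/y'-1|=\varepsilon_\sigma^p$, by Lemma \ref{degp}(b). Both claims follow by induction on $n$.
\end{proof}

\section{Removing the Defect}

We call an extension $K'|K$ \emph{conservative} if $K'$ embeds over $K$, as a valued field, in an ultrapower $K^*$ of $K$. Equivalently, $K$ is existentially closed in $K'$. The notion is transitive and passes to unions of chains. The embedding extends to an embedding $\overline{K'}\to(\overline K)^*$ over the algebraic closure $\overline K$. So, by \L o\'s's theorem, a finite system of inequalities between values of polynomials over $\overline K$ is solvable in $K$ if it is solvable in $K'$. We refer to this as \emph{transfer}.

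\begin{defn} Let $\mu(y)=\max_k\gamma_k|y_k|^{n_k}$ on $K^m$ and $\Delta=\{y\mid\mu(y)\le\gamma\}$, with $\gamma,\gamma_k\in\GQ_K$ and integers $n_k\ge1$. An \emph{error function} is a function $\delta(y)=\max_i|g_i(y)|$, given by finitely many polynomials $g_i$ over $\overline K$, such that
\begin{equation}\label{err} \delta(y')<\delta(y)\ \Longrightarrow\ \delta(y)=\mu(y-y')\qquad\text{for } y,y'\in\Delta(K). \end{equation}
We call $K$ \emph{optimal} if every error function attains a minimum on $\Delta(K)$.
\end{defn}

This is a variant of the optimal approximation properties studied by Kuhlmann \cite{Ku}. Step 2 below uses Kaplansky's argument on pseudo-limits \cite{Ka}.

\begin{pr}\label{opt} Every $K$ has a conservative extension that is optimal. Optimal fields are defectless.
\end{pr}
\begin{proof} By transfer, condition \eqref{err} persists in conservative extensions, and so does the property of being a minimum point. It suffices to make one error function $\delta$ attain its minimum. Indeed, we can then treat all error functions over $K$ by transfinite induction, repeat this countably often, and take the union.

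\emph{Step 1: every $\alpha\in\overline K$ has a best approximation in some conservative extension.} Suppose it has none in $K$. Some ultrapower contains $y^*$ with $\varepsilon:=|y^*-\alpha|<|y-\alpha|$ for all $y\in K$. Let $K'$ be the henselization of $K(y^*)$. By transfer, $\varepsilon\notin\GQ_K\cup\{0\}$. Hence $|y^*-a|=\max(\varepsilon,|\alpha-a|)$ for $a\in\overline K$.

The ball $S=\{a\in\overline K\mid |y^*-a|\le\varepsilon\}$ does not meet $K$. It is stable under conjugation, since conjugates over $K$ remain conjugate over the henselian field $K'$. Each $a\in S$ has degree divisible by $p$, for otherwise the mean of its conjugates would lie in $S\cap K$. Factoring polynomials, we find $\Gamma_{K'}\subset\GQ_K\,\varepsilon^{p\Z}$, so $\varepsilon\notin\Gamma_{K'}$. An approximation $y\in K'$ better than $y^*$ would give $|y-y^*|=\varepsilon$. So $y^*$ is best.

\emph{Step 2: the general case.} Suppose $\delta$ has no minimum. Choose an ultrapower $K^*$ and $y^*\in\Delta(K^*)$ with $\delta(y^*)<\delta(y)$ for all $y\in\Delta(K)$. Let $K'$ be a maximal immediate extension of $K$ inside $K^*$; it is henselian. For each $k$, the balls
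\[ \{a\mid\gamma_k|a-y_k|^{n_k}\le\delta(y)\},\qquad y\in\Delta(K),\]
all contain $y_k^*$. They also have a common point $\alpha_k\in\overline{K'}$. Otherwise $y_k^*$ is transcendental over $K'$, and for each $a\in\overline{K'}$ the elements $y_k^*-a$ and $y_k-a$ have the same leading term once $\delta(y)$ is small. Then $K'(y_k^*)|K'$ is immediate, which contradicts maximality.

Let $y\in\Delta(K')$. The value $\delta(y)$ lies in $\GQ_K\cup\{0\}$, so by transfer it is attained on $\Delta(K)$. Hence there is $y'\in\Delta(K)$ with $\mu(y'-\alpha)\le\delta(y')<\delta(y)=\mu(y-y')$. It follows that $\delta(y)=\mu(y-\alpha)$ on $\Delta(K')$. This identity persists in conservative extensions of $K'$. By Step 1, there is such an extension in which every $\alpha_k$ has a best approximation. These approximations form a point of $\Delta$ that minimizes $\delta$.

\emph{Step 3: defectlessness.} Let $K$ be optimal, let $e_1,\dots,e_m$ be orthogonal in a finite extension, and let $\alpha$ lie outside their span. Then $|\alpha-\sum y_ke_k|$ is an error function, for $\mu(y)=\max|y_ke_k|$ and $\gamma=|\alpha|$. At a minimum, $\alpha-\sum y_ke_k$ extends the orthogonal family. So every finite extension has an orthogonal basis.
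\end{proof}

\section{Symbols}

In this section $K$ is arbitrary, except that statements about $2$-forms or about $H^3$ assume $\zeta\in K$.

\subsection{The Map $\lambda$}
We need the congruences (see \cite[Lemma 2.2.2]{KLS})
\begin{equation}\label{E} E(z+z')\equiv E(z)E(z')\bmod(z,z')^p,\qquad E(z)\equiv\prod_{0<i<p}(1-z^i)^{e_i}\bmod z^p,\end{equation}
where $e_i\in\Z_{(p)}$. The last paragraph of the next proof follows \cite[Proposition 2.2.4]{KLS}.

\begin{lm}\label{sym} The character $[f)$ is well defined and additive in $f$, and it vanishes if $|f|<1$. We have $\{[f),f\}=0$, and $[y^p)=[y)$ if $|py^p|<1$. The map $\lambda$ is well defined, as is the map $\lambda(f\dl x\wedge\dl x')=\{[f),x,x'\}$ on $2$-forms.
\end{lm}
\begin{proof} In characteristic $p$ the claims about $[f)$ are standard. In characteristic $0$, work over $K(\zeta)$. There $1+u$ is a $p$-th power if $|u|<|\z^p|$, and $|\z^pf|^p<|\z^p|$. So additivity and $\{[f),f\}=0$ follow from \eqref{E} and the Steinberg relation. Next, $E(u)^p\equiv E(u^p)E(pu)$ holds modulo $p$ and modulo $u^p$ in $\Z_{(p)}[u]$, hence modulo $pu^p$. Taking $u=\z y$ and using $p/\z^{p-1}\equiv-1\bmod\z$, we get $[y^p)=[y)$. Since $(\zeta^a-1)^p/\z^p\equiv a\bmod p$, the character $[f)$ does not depend on $\zeta$. It is therefore Galois invariant and descends to $K$.

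For $a\in A$, the class $\{[fa),a\}=-\{[fa),f\}$ is additive in $a$. So $\lambda$ respects the relations of $\om$. It is alternating on $2$-forms because $\{x,x\}=\{x,-1\}$ and $\dl(-1)=0$.
\end{proof}

\begin{lm}\label{U} Let $t_1,\dots,t_d$ be $p$-independent in $K$. Let $\theta=\sum_Je_J\dl t_J$ be a $1$-form or a $2$-form, with $e_J\in K$ and $e=\max|e_J|$. If $1<|w|e$ and $|pw|e<1$ in a field $F=K\gen w$, then $\lambda(w\theta)\neq0$ over $F$.
\end{lm}
\begin{proof} In characteristic $0$ we may assume $\zeta\in K$. Choose $J$ with $|e_J|=e$. Adjoin $t_j^{1/p}$ for $j\notin J$, which kills the other terms, and replace $w$ by $we_J$. The class becomes $\{[w),t\}$ or $\{[w),t,t'\}$, with $w,t,t'$ $p$-independent.

The extension $F'$ cut out by $[w)$ has $\gr F'=(\gr F)(\bar w^{1/p})$. Its norms have leading terms in $(\gr F)^p(\bar w)$. So $t$ is not a norm, and $D=\{[w),t\}$ is a division algebra. It is generated by $F'$ and an element $u$ with $u^p=t$, and conjugation by $u$ is trivial on $\gr F'$. By dimension, $\gr D=(\gr F)(\bar w^{1/p},\bar t^{1/p})$. So each $\Nrd x$ has leading term $\bar x^p\in(\gr F)^p(\bar w,\bar t)$. Thus $t'\notin\Nrd(D^\times)$, and $\{D,t'\}\neq0$.
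\end{proof}

\begin{cor}\label{uniq} Let $\theta\in\om$ and $\gamma\in\GQ_K$, with $|p|\le\gamma\le1$. Suppose $\lambda(f\theta)=0$ for all $f$ with $|f|<1/\gamma$ in all extensions. Then $\theta\in a\om$ for some $a\in A$ with $|a|\le\gamma$.
\end{cor}
\begin{proof} By \L o\'s's theorem and Proposition \ref{opt}, we may assume that $K$ is defectless. Write $\theta\equiv\sum e_j\dl t_j\bmod p$ by Lemma \ref{exp}. Lemma \ref{U} with $|w|=(1/\gamma)^-$ gives $|e_j|\le\gamma$.
\end{proof}

\subsection{Solutions}
Fix a bound $r$ for $\chi$ and put $\rho=\rho(r)$. A \emph{form} is a finite sum $\eta=\sum b_i\dl x_i$ with $|b_i|\le1/r$. We put $d\eta=\sum b_i\dl b_i\wedge\dl x_i$. For $|z|<\rho$ in any extension, set
\[ \beta_\eta(z)=\{\chi,E(z)\}-\lambda(z\eta).\]
We call $\eta$ a \emph{solution} for $(\chi,r)$ if $\beta_\eta(z)=0$ for all such $z$. Coefficients of value at most $1/\rho$ are \emph{negligible}, since they do not affect $\lambda(z\eta)$. As $|p|/r\le1/\rho$, we may compute the $\dl x_i$ modulo $p$.

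\begin{lm}\label{beta} The class $\beta_\eta(z)$ is additive in $z$ and killed by $p$, and $\rho$ is a bound for $p\chi$. For $z\ne0$:
\begin{enumerate}[(a)]
\item $\{\beta_\eta(z),z\}=-\lambda(z\,d\eta)$.
\item $\{\beta_\eta(z),-1\}=0$.
\item If $0<|w|<1$ and $\beta_\eta(zw)=0$, then $\{\beta_\eta(z),1+w\}=0$.
\end{enumerate}
\end{lm}
\begin{proof} The first claims follow from \eqref{E}, because $|z|^p<r$ and $|pz|<r$. The second congruence in \eqref{E} gives $\{\chi,E(z),z\}=0$. Also $\{[zb),z\}=-\{[zb),b\}$. This proves (a). Consequently $\{\beta_\eta(z),z\}$ is additive in $z$. Applying this to $-z$ gives (b), and applying it to $z+zw$ gives (c).
\end{proof}

\begin{lm}\label{gen}
\begin{enumerate}[(a)]
\item A value $r\le 1$ is a bound if and only if $\{\chi,1+Z\}=0$ over $K\gen Z$, where $|Z|=r^-$. A form $\eta$ is a solution if and only if $\beta_\eta(Z)=0$ over $K\gen Z$, where $|Z|=\rho^-$.
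\item Let $K'|K$ be conservative. If $(\chi,r)$ has a solution over $K'$, it has one over $K$. If $\cH_{\chi|_{K'}}$ has an element of value at least $\gamma\in\GQ_K$, then so does $\cH_\chi$.
\end{enumerate}
\end{lm}
\begin{proof} (a) Let $z\in K'$ with $|z|<\rho$, and take $|Z|=\rho^-$ over $K'$. Both $Z$ and $Z+z$ have value $\rho^-$ over $K$. Hence $\beta_\eta(z)=\beta_\eta(Z+z)-\beta_\eta(Z)$ vanishes over $K'\gen Z$, and therefore over $K'$. For bounds, use $Z$ and $Z+z+zZ$.

(b) Embed $K'$ in $K^*$ and let $F=K\gen Z$ with $|Z|=\rho^-$. In the ultrapower $F^*$, the element $Z$ has value $\rho^-$ over $K^*$. So $K'\gen Z\subset F^*$. The equation $\beta_\eta(Z)=0$ says that a tensor product of cyclic algebras, with parameters $b_i,x_i\in K^*$, splits over $F^*$. By \L o\'s's theorem, almost all components of these parameters give a solution over $K$. For the second claim, apply the same argument to $\{\chi,1+cZ\}=0$ with $|Z|=1^-$.
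\end{proof}

\section{Log Simple Extensions}

Let $\zeta\in K$, and let $L|K$ be log simple with generator $y$. Put $r_i=j_i\prod_{k\le i}j_k^{p-1}$, so that $r_n=r(y)$ and $r_0=1$. Let $h\in M=K_{n-1}$ be best for $\chi|_M$, and put
\[ b=\frac{\z^ph}{h-1},\qquad a=\Tr_{M|K}b,\qquad x=N_{M|K}(1-h).\]
The leading term of $h^{1/p}-1$ is not in $\gr M$, so it generates $\gr L$ over $\gr K$. Hence $x$ is $p$-independent.

\subsection{The Conductor}
For discrete valuations, the next result is classical in the totally ramified case and goes back to Kato \cite{K89} in the ferocious case.

\begin{pr}\label{simple} The largest bound for $\chi$ is $r(y)$, and $|a|=r(y)$.
\end{pr}
\begin{proof} By Lemma \ref{kr}, $r_n$ is a bound. Put
\[ u(X)=\frac{h}{h-1}\big(E(\z^pX)-1\big),\qquad P(X)=N_{M|K}(1+u(X))=1+aX+\cdots,\]
and $R=\min(j_{n-1}/|b|,\,1/|p|)$. Since $|b|=j_n^p$, Lemma \ref{tower}(b) gives $R>1$. For the Gauss norm of radius $R$ we have $\|u\|=|b|R\le j_{n-1}$. Apply Lemma \ref{degp}(b) to each layer of $M|K$. The inequalities $j_{i+1}^p<j_i$ keep the input to the $i$-th layer at most $j_i$, so
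\begin{equation}\label{P} \|P-1\|\le r_nR .\end{equation}
Let $|c|<R$ and $v=E(\z^pc)$. Then $1-hv=(1-h)(1+u(c))$. The corestriction of $\{hv,1-hv\}=0$ gives $\{\chi+[c),\,xP(c)\}=0$. For $c=0$ this reads $\{\chi,x\}=0$. Hence
\begin{equation}\label{St} \{\chi,P(c)\}=-\lambda\big(c\dl x+c\dl P(c)\big).\end{equation}
Take $|c|=1^+$. Then $|c(P(c)-1)|<1$, so the right side is $-\lambda(c\dl x)$. This is nonzero by Lemma \ref{U}, and therefore $|P(c)-1|\ge r_n$. By \eqref{P}, the terms of $P(c)$ of degree at least $2$ have value less than $r_n$, and $|a|\le r_n$. So $|a|=r_n$ and $|P(c)-1|=r_n^+$. Thus no larger value is a bound.
\end{proof}

\subsection{Existence of a Solution}
We now turn \eqref{St} into a linear identity. The use of additivity and the Steinberg relation to constrain leading terms is modelled on \cite{K89}.

\begin{pr}\label{base} For every bound $r$, the pair $(\chi,r)$ has a solution.
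\end{pr}
\begin{proof} We may assume $r=r_n$. By transfer, log simplicity persists in conservative extensions. So by Lemma \ref{gen} we may assume that $K$ is optimal.

\emph{Step 1: a polynomial identity.} Since $\rho$ is a bound for $p\chi$, Proposition \ref{simple} gives $\rho\le r_{n-1}$. Hence $\rho/r\le R$. From now on $\|\cdot\|$ is the Gauss norm of radius $\rho$. Let
\[ Q(X)=\sum_{0<i<p}(-1)^{i-1}(P(X/a)-1)^i/i=X+\sum_{i\ge2}Q_iX^i .\]
Then $\|Q\|=\rho$ by \eqref{P}, and $P(c/a)=E(Q(c))(1+O(|c|^p))$ for $|c|<\rho$.

Choose $p$-independent $t_1,\dots,t_d$, and fix expressions of $\dl x$ and the $\dl Q_i$ in terms of the $\dl t_j$ modulo $p$. Put $t_0=X$ and $m=\deg Q+1$. Let $W$ be the space of formal sums $\sum_{j=0}^df_j\dl t_j$, with $f_j\in XK[X]$ of degree at most $m$, normed by $\max\|f_j\|$. The fixed expressions make $dQ=X\dl X+\sum_{i\ge2} Q_iX^i(i\dl X+\dl Q_i)$ an element of $W$. Now \eqref{St} becomes
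\begin{equation}\label{Th} \beta_0(Q(c))=\lambda(\Theta(c))\quad(|c|<\rho),\qquad \Theta=-\frac Xa(\dl x+dQ)\in W,\end{equation}
and $\|\Theta\|\le\rho/r\le1/|p|$.

\emph{Step 2: an error function.} Consider the following elements of $W$, each with its own parameter $v\in K$:
\begin{enumerate}[(1)]
\item $v^pt^\alpha\dl t^\alpha$, where $2\le\alpha_0\le m$, $0\le\alpha_j<p$ for $j\ge1$, and $\alpha\not\equiv0\bmod p$;
\item $(v^pX^{pi}-vX^i)\dl t_j$, where $1\le i\le m/p$ and $0\le j\le d$;
\item $vQ\dl t_j$ for $1\le j\le d$, and $v\,dQ$.
\end{enumerate}
Give them the weights $\|v^pt^\alpha\|$, $\|v^pX^{pi}\|$ and $|v|\rho$, respectively. For a vector $\mathbf v$ of parameters, let $\Phi(\mathbf v)$ be the sum of all these elements and $\mu(\mathbf v)$ the largest weight. Let $\Delta=\{\mu\le\rho/r\}$.

If $\mu(\mathbf v)\le1$, then $\|\Phi(\mathbf v)\|\le1$. If $\mu(\mathbf v)>1$, then $\|\Phi(\mathbf v)\|=\mu(\mathbf v)$. To see this, note that the terms $vX^i$ in (2) have norm less than $\mu(\mathbf v)$. If a parameter of type (3) has the largest weight, the component of degree $1$ has norm $\mu(\mathbf v)$. If not, the leading terms of types (1) and (2) cannot cancel, by $p$-independence.

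On $\Delta$, the map $\Phi$ is additive up to terms of norm at most $|p|\rho/r\le1$. Hence $\delta(\mathbf v)=\max(1,\|\Theta-\Phi(\mathbf v)\|)$ is an error function. Let $\mathbf v$ minimize it, and put $\Theta'=\Theta-\Phi(\mathbf v)$.

By Lemma \ref{sym}, $\lambda$ kills the values of (1) and (2) at $c$, and $\lambda(v\,dQ(c))=-\lambda(Q(c)v\dl v)$. So there is a form $\eta$ with
\[ \beta_\eta(Q(c))=\lambda(\Theta'(c))\qquad(|c|<\rho).\]
By Hensel's lemma, every $z$ with $|z|<\rho$ equals $Q(c)$ for some $c$ with $|c|=|z|$. Thus $\eta$ is a solution if $\|\Theta'\|\le1$.

\emph{Step 3: the minimum is $1$.} Suppose $\nu=\|\Theta'\|>1$. Let $i$ be the least degree in which the component $\Theta'_i$ has norm $\nu$, and choose the minimizer so that $i$ is as large as possible. We shall cancel $\Theta'_i$, up to terms of norm less than $\nu$, by elements (1)--(3) of weight at most $\nu$ whose components of degree below $i$ have norm less than $\nu$. This lowers $\delta$ or raises $i$, which is a contradiction. If $i=1$, the elements (3) do this. So let $i\ge2$.

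Take $F=K\gen c$ with $|c|=\rho^-$, and put $z=Q(c)$. The component of degree $i$ of $\Theta'(c)$ has size $\nu'=\nu(|c|/\rho)^i>1$, and all other components are strictly smaller. Pass to $F\gen w$ with $|w|=(1/\nu')^+$, and write $zw=Q(c')$ with $|c'|=|cw|$. The component of degree $1$ of $\Theta'(c')$ has size less than $1$, because $i\ne1$. The others have size at most $\nu'|w|^2<1$. So $\beta_\eta(zw)=0$, and Lemma \ref{beta}(c) gives $\{\lambda(\Theta'(c)),1+w\}=0$.

For $|f|\le\nu'$ we have $\{[f),1+w\}=\lambda(fw\dl w)=-\lambda(wf\dl f)$. Therefore $\lambda(w\,d(\Theta'(c)))=0$. Enlarge the family to $t_1,\dots,t_{d'}$ so that all coefficients of $\Theta'$ have expansions as in Lemma \ref{exp}. Up to terms of norm at most $|p|\nu$,
\[ \Theta'_i=\sum_\alpha t^\alpha\theta_\alpha,\qquad \theta_\alpha=\sum_{j=0}^dv_{\alpha j}^p\dl t_j,\qquad d\Theta'_i=\sum_\alpha t^\alpha\dl t^\alpha\wedge\theta_\alpha ,\]
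where $\alpha_0=i$ and $0\le\alpha_k<p$ for $1\le k\le d'$. Apply Lemma \ref{U} over $F$ to the $p$-independent family $c,t_1,\dots,t_{d'}$. It shows that all coefficients of $d(\Theta'(c))$ have value less than $\nu'$. Hence $\|d\Theta'_i\|<\nu$. By $p$-independence, each $t^\alpha\dl t^\alpha\wedge\theta_\alpha$ has norm less than $\nu$.

If $\alpha\not\equiv0\bmod p$, it follows that $t^\alpha\theta_\alpha$ equals some $v^pt^\alpha\dl t^\alpha$ up to norm less than $\nu$. As $\theta_\alpha$ involves only $t_0,\dots,t_d$, this term can have norm $\nu$ only if $\alpha_k=0$ for all $k>d$. It is then of type (1). If $\alpha\equiv0\bmod p$, then $t^\alpha\theta_\alpha$ is cancelled by elements of type (2). This gives the required contradiction.
\end{proof}

\section{Descent}

In this section $\zeta\in K$ and $r$ is a bound for $\chi$.

\subsection{Two Radical Extensions}
\begin{pr}\label{desc} Let $K$ be defectless and $t_1,t_2\in K$ $p$-independent. If $(\chi,r)$ has solutions over $K(t_1^{1/p})$ and over $K(t_2^{1/p})$, then it has a solution over $K$.
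\end{pr}
\begin{proof} Put $u_i=t_i^{1/p}$ and $M_i=K(u_i)$, and let $|Z|=\rho^-$. We use Lemma \ref{U} in the following form: if $|e_J|\le1/r$ and $\lambda(Z\sum e_J\dl t_J)=0$ for a $p$-independent family, then all $e_J$ are negligible. We enlarge the family $t_1,t_2,\dots,t_d$ in $K$ whenever an expansion is needed.

\emph{Step 1: a common solution.} By \eqref{dsum} and Lemma \ref{exp}, the two solutions can be written as
\[ \eta_1=b_1\dl u_1+\sum_{j\ne1}b_j\dl t_j\quad(b_j\in M_1),\qquad \eta_2=b'_2\dl u_2+\sum_{j\ne2}b'_j\dl t_j\quad(b'_j\in M_2).\]
Compare them over $M_1M_2$, where $u_1,u_2,t_3,\dots$ are $p$-independent. We find that $b_1$, $b'_2$ and $b_j-b'_j$ for $j\ge3$ are negligible. So we may take $b_1=b_2'=0$.

Write $b_j=\sum_{i<p}b_{ji}u_1^i$ with $b_{ji}\in K$. By Lemma \ref{beta}(a), $\lambda(Z\,d\eta_1)=0$. The coefficient of $\dl u_1\wedge\dl t_j$ in $d\eta_1$ is $\sum_iib_{ji}u_1^i$, up to negligible terms. So $b_{ji}u_1^i$ is negligible for $i\neq0$, and we may take $b_j\in K$. Likewise we may take $b'_j\in K$. Then
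\[ \eta=b'_1\dl t_1+\sum_{j\ge2}b_j\dl t_j \]
is defined over $K$ and is a solution over both $M_1$ and $M_2$. The projection formula and Lemma \ref{beta}(b) give
\begin{equation}\label{tt} \{\beta_\eta(z),t_1\}=\{\beta_\eta(z),t_2\}=0 .\end{equation}

\emph{Step 2: $\{\beta_\eta(z),z\}=0$.} The class $\lambda(Z\,d\eta)$ vanishes over $M_1\gen Z$ and over $M_2\gen Z$. So all coefficients of $d\eta$ are negligible, except perhaps the coefficient $e$ of $\dl t_1\wedge\dl t_2$. Thus
\[ \{\beta_\eta(z),z\}=-\{[ze),t_1,t_2\}.\]
Suppose $|e|>1/\rho$. If $e,t_1,t_2$ are $p$-independent, let $K'=K(e^{1/p})$, and otherwise let $K'=K$. In $K'$ the elements $t_1,t_2$ are still $p$-independent, and $1/e$ has the same leading term as a sum $\sum v_{ik}^pt_1^it_2^k$ of terms of value $1/|e|$.

Take $|w|=1^+$ over $K'$, and put $z_{ik}=w^pv_{ik}^pt_1^it_2^k$. Then $|z_{ik}|<\rho$, and $\{\beta_\eta(z_{ik}),z_{ik}\}=0$ by \eqref{tt}. On the other hand $\sum[z_{ik}e)=[w^p)=[w)$. Summing gives $\{[w),t_1,t_2\}=0$, which contradicts Lemma \ref{U}. So $e$ is negligible.

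\emph{Step 3: $\beta_\eta(Z)=0$.} Otherwise $\beta_\eta(Z)$ is the class of a division algebra $D$ of degree $p$ over $F=K\gen Z$, and $D$ contains copies of $F(u_1)$ and $F(u_2)$. By Step 2, $Z\in\Nrd(D^\times)$, so $|Z|^{1/p}\in|D^\times|$. The part of $\gr D$ with degrees in $\GQ_K|Z|^{\Z}$ is then a graded division subalgebra of index at least $p$, hence of dimension at most $p$ over $\gr F$. It contains $\gr F(u_1)$ and $\gr F(u_2)$, so these coincide. This contradicts the $p$-independence of $t_1,t_2$. By Lemma \ref{gen}(a), $\eta$ is a solution.
\end{proof}

\subsection{Reduction to the Log Simple Case}
\begin{pr}\label{main} Every pair $(\chi,r)$ has a solution.
\end{pr}
\begin{proof} We use induction on $n$, and we may assume that $K$ is defectless. If $\chi$ is unramified, take $\eta=0$. Otherwise $j=\min j_i<1$. The value $r$ is also a bound for $p^{n-i}\chi|_{K_{i-1}}$. So Proposition \ref{simple} gives $r\le j^p$, and hence $\rho\le j$.

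\emph{Case 1: $j_1^k>j$ for all $k\geq1$.} Consider the prime ideal $\mathfrak p=\{x\in A\mid|x|^k\le j\text{ for some }k\geq 1\}$, which contains $p$. By Lemma \ref{degp}, $K_1|K$ is unramified for the henselian valuation ring $A_{\mathfrak p}$. The residue field of $A_{\mathfrak p}$ has characteristic $p$, so its group of $p$-primary characters is divisible. Hence there is $\chi_0$, unramified for $A_{\mathfrak p}$, with $p^{n-1}\chi_0=p^{n-1}\chi$. In every extension, $\{\chi_0,1+z\}=0$ for $|z|<j$. So we may replace $\chi$ by $\chi-\chi_0$, which has smaller order.

\emph{Case 2: $j_1^k\le j$ for some $k$.} Call a finite extension of $K$ \emph{bad} if there is no solution over it, and suppose that $K$ is bad. We construct a bad field over which $L$ becomes log simple. This contradicts Proposition \ref{base}.

The extension $K_1|K$ is log simple. Suppose that, after replacing $K$ by a bad extension with the same $j_1$, the field $M=K_i$ is log simple over $K$ with generator $y$, where $1\le i<n$. Put
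\[ t_0=N_{M|K}y,\qquad \kappa=j_1^{1/p^{i-1}}\ge|p|,\qquad s=j_{i+1}^{-p}.\]
By Lemma \ref{tower}(b), $t_0=y^{p^i}(1+O(\kappa))$. Bounds persist under base change, so $j_{i+1}\ge j$ still holds for the original $j$. With Lemma \ref{tower}(a) we get
\begin{equation}\label{range} j_1^{-p/2^i}\le s\le j_1^{-kp}.\end{equation}

Let $h$ be best for $K_{i+1}|M$. Put $g=h$ if $|h|>1$, and $g=h-1$ otherwise. Write $g=\sum_{l<p^i} a_ly^l$ with $a_l\in K$. Expand the $a_l$ in a $p$-independent family $t_0,x_1,\dots,x_d$. By Proposition \ref{desc}, one of $K(x_1^{1/p})$ and $K((x_1t_0)^{1/p})$ is bad, and $t_0,x_2,\dots,x_d$ are $p$-independent in it. Continuing, we reach a bad field $K'$ in which $t_0$ is $p$-independent and every $x_l$ lies in $t_0^{\Z}K'^{\times p}$.

The extension $M'=MK'$ of $K'$ is log simple with the same $y$ and the same $j_1,\dots,j_i$. Substituting $t_0=y^{p^i}(1+O(\kappa))$ in the expansions gives
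\[ g=g_0^p+v+O(\kappa|g|),\qquad v=\sum_{0<l<p}g_l^py^l,\qquad g_l\in M',\quad|g_l^py^l|\le|g| .\]
If $v\ne0$, then $\bar v^{p^i}\in\gr K'\smallsetminus(\gr K')^p$, because $\bar y^{p^i}=\bar t_0$.

If $|h|>1$ and $|v|=|h|$, it follows that $K_{i+1}K'|K'$ is log simple with generator $h^{1/p}$. In the remaining cases, divide $h$ by $g_0^p$ if $|h|>1$, and by $(1+g_0)^p$ otherwise. We obtain
\[ h'=1+v'+O(|\z^p|s'),\qquad s'=\max(\kappa s,\,s^{1/p}),\]
where $v'$ is $v$ times a $p$-th power and $|v'|<1$. If $|v'|>|\z^p|s'$, then $h'$ is best, and $K_{i+1}K'|K'$ is log simple with generator $h'^{1/p}-1$. If not, the value of $s$ over $K'$ is at most $s'$, and we repeat the construction.

By \eqref{range}, each repetition divides $s$ by at least a fixed positive rational power of $1/j_1$, and only finitely many repetitions are possible. So $K_{i+1}$ becomes log simple over a bad field. Induction on $i$ finishes the proof.
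\end{proof}

\begin{cor}\label{largest} If $K$ is defectless, then $\chi$ has a largest bound.
\end{cor}
\begin{proof} We may assume $j=\min j_i<1$. Let $r$ be a bound. Take a solution $\sum e_l\dl t_l$ with the $t_l$ $p$-independent, and put $e=\max|e_l|$. If $e>1/\rho(r)$, then $1/e$ is a bound, and it is the largest by Lemma \ref{U}. Otherwise $\rho(r)$ is a bound, and we repeat with $\rho(r)$ in place of $r$.

Every bound satisfies $r\le j^p$, so $\rho(r)/r\ge j^{1-p}$. The process therefore stops if it starts from a power of $j$. By Lemma \ref{degp}(a), there is $\theta\in L$ with $\Tr_{L|K}\theta=1$ and $1\le|\theta|\le j^{-n(p-1)}$. Hensel's lemma, applied to $N(1+\theta X)=1+z$, shows that $|\theta|^{-2}$ is a bound. So we can start from $j^{2n(p-1)}$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

Let $\zeta\in K$. Apart from Theorem \ref{B}(iii), the proofs use this hypothesis only through the first claim of Proposition \ref{simple}, Proposition \ref{main} and Corollary \ref{largest}.

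\subsection{Proof of Theorem \ref{A}}
(i) Bounds exist by Lemma \ref{kr}. By Proposition \ref{opt} and Lemma \ref{gen}(b), we may assume that $K$ is defectless. Let $r$ be the largest bound, and suppose $r<1$. Take a solution $\sum e_l\dl t_l$ with the $t_l$ $p$-independent and $|e_1|$ maximal. Then $\min(\rho(r),1/|e_1|)$ is a bound, while $\rho(r)>r$. Hence $|e_1|=1/r$. So $r\in\Gamma_K$ and $\cH_\chi=(1/e_1)$.

(ii) The inclusion is Lemma \ref{kr}, and the log simple case is Proposition \ref{simple}. Let $n=1$ and $c\in\cH_\chi$. Over a defectless conservative extension $K'$, the extension $LK'|K'$ is unramified or log simple. In both cases $|c|\le r(x)$ for some $x\in LK'$. By transfer there is such an $x$ in $L$.

(iii) One inclusion follows from (ii), since bounds persist in extensions. For the other, let $c\in A\smallsetminus\cH_\chi$. By Lemma \ref{gen}(b) we may assume that $K$ is defectless. We keep the notation of (i), so that $r<|c|$.

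Take a maximal algebraic extension of $K(t_2^{1/p},\dots,t_d^{1/p})$ in which $t_1$ is $p$-independent. Let $K'$ be a maximal immediate extension of that field. Then $K'$ is defectless. By the first maximality, its residue field is separably closed and $\gr K'=(\gr K')^p(\bar t_1)$.

Over $K'$ the form $e_1\dl t_1$ is a solution. By Lemma \ref{U}, $r$ is still the largest bound. So $c\notin\cN_{\chi|_{K'}}$, and $q=[LK':K']>1$. The extension $\gr LK'|\gr K'$ is purely inseparable of degree $q$, so it equals $(\gr K')(\bar t_1^{1/q})$. Thus $LK'|K'$ is log simple. \qed

\subsection{Proof of Theorem \ref{B}}
(i) Take $\rsw_\chi(c)=-c\eta$, where $\eta$ is a solution for $(\chi,|c|)$. Uniqueness is Corollary \ref{uniq}. Additivity and compatibility with extensions follow from uniqueness.

(ii) Linearity also follows from uniqueness. Let $c\ne0$, and suppose that $\rsw_\chi(c)$ is represented by an element of $b\om$ with $0\ne b\in\mathfrak b$. By (i), $\min(\rho(|c|),|c/b|)$ is a bound. By Theorem \ref{A}(i), it is at most $|c'|$ for some $c'\in\cH_\chi$. Then $c/c'$ lies in $\I_c$ or in $bA$. Hence $c\in\mathfrak b\cH_\chi$.

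(iii) Let $n=1$. Then $|b|=r(h^{1/p}-1)$ is a bound. For $|z|<\rho(|b|)$ put $v=1+\z^p(E(z)-1)/b$, so that $1-hv=(1-h)E(z)$. The Steinberg relation gives $\{h,E(z)\}=-\{v,(1-h)E(z)\}$. The Kummer character of $v$ is $[f)$, where $f=z/b+\cdots$ is a polynomial in $z$ with coefficients in $b^{-1}A$. Terms of degree at least $p$ in $z$ do not contribute, so
\[ \{\chi,E(z)\}=-\lambda\Big(\frac zb\dl(h-1)\Big)+\sum_{1<i<p}\gamma_i(z),\]
where $\gamma_i(kz)=k^i\gamma_i(z)$ for integers $k$ prime to $p$. Replace $z$ by $kz$, multiply by $k^{-1}\bmod p$, and sum over $0<k<p$. This removes the $\gamma_i$. Since the left side is additive in $z$, we get $\rsw_\chi(b)=\dl(h-1)$.

In the log simple case, $a=\Tr_{M|K}b$ generates $\cH_\chi$ by Proposition \ref{simple}. Put $r=|a|$, and use \eqref{St} in the form \eqref{Th}, with $|c|<(r\rho)^{1/2}$. Then $|Q(c)-c|<r$, and the terms of $\Theta(c)$ of degree at least $2$ have size less than $1$. So $\{\chi,E(c)\}=-\lambda((c/a)\dl x)$. Corollary \ref{uniq} with $\gamma=(r/\rho)^{1/2}$ gives the congruence. \qed

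\section{The non-Kummer Case and Equal Characteristic}

It remains to extend the three statements named at the start of section 7 to all $K$.

\subsection{Characteristic $0$}
Let $K'=K(\zeta)$. Its degree divides $p-1$, so restriction is injective on $p$-primary Brauer classes. Hence $\chi$ has the same bounds over $K$ and over $K'$. Defectlessness and log simplicity pass to $K'$. This extends the first claim of Proposition \ref{simple}, and also Corollary \ref{largest}.

Now let $\eta$ be a solution over $K'$. Since $\mu_{p-1}\subset A$, every $x\in K'^\times$ is a sum of eigenvectors $x_i$ of $\Gal(K'|K)$, with $|x_i|\le|x|$ and $x_i^{p-1}\in K$. By \eqref{dsum}, we may write $\eta=\sum b_i\dl y_i$ with $y_i\in K$. The Galois conjugates of $\eta$ are solutions too. Their mean is a solution over $K$.

\subsection{Characteristic $p$}
Let $C$ be a Cohen ring of $K$. Give $\widetilde K=\mathrm{Frac}(C)(\zeta)$ the composite of its discrete valuation with the valuation of $K$. Then $\widetilde K$ is henselian, and $\Gamma_K$ is a convex subgroup of $\Gamma_{\widetilde K}$. Let $\widetilde\chi$ be the lift of $\chi$ that is unramified for the discrete valuation. If $K$ is defectless, so is $\widetilde K$. A generator $y$ of a log simple extension lifts to a generator with the same $r(y)$.

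Let $|Z|=\gamma^-$ with $\gamma\in\GQ_K$. The field $\widetilde K\gen Z$ has a henselian discrete coarsening with residue field $K\gen Z$. This gives an injection $\Br(K\gen Z)\to\Br(\widetilde K\gen Z)$. It sends $\{\chi,u\}$ to $\{\widetilde\chi,\widetilde u\}$ and $\{[f),u\}$ to $\{[\widetilde f),\widetilde u\}$, for any lifts $\widetilde u$ and $\widetilde f$. By Lemma \ref{gen}(a), $\chi$ and $\widetilde\chi$ have the same bounds in $\GQ_K$. Such bounds exist, so by convexity a largest bound for $\widetilde\chi$ lies in $\GQ_K$.

Finally, let $\sum b_i\dl x_i$ be a solution for $(\widetilde\chi,r)$, with $r\in\GQ_K$. The $b_i$ are integral for the discrete valuation. After adjoining $\z^{1/p}$, which does not change the residue field $K$, we may take the $x_i$ to be units for it. The reduction of this form is a solution for $(\chi,r)$. This completes the proof of Theorems \ref{A} and \ref{B} for all $K$.

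\subsection{Proof of Theorem \ref{C}}
\emph{Sufficiency and the formula.} A Witt vector is the sum of the $V^i[a_i]$. By additivity, it suffices to treat a Teichm\"uller vector $[x]$ of length $m$. Put $N=p^{m-1}$. If $|x|\le1$, the character is unramified and $cx^N\in\I_c$, so both claims hold.

If $|x|>1$, we may assume by compatibility with extensions that $K$ is the henselization of $\F_p(x)$ at infinity. The extension is then totally ramified, with classical Swan conductor $N$. So $\cH_\chi=\cN_\chi=(x^{-N})$. Write $\rsw_\chi(x^{-N})=g\dl x$.

Over $\F_p((1/x))$, the Schmid--Witt formula \cite{W} says that $\{\chi,u\}$ has invariant $p^{-m}\mathrm{Res}(x^N\dl\widetilde u)$, where $\widetilde u$ is a lift of $u$ to $\Z_p((1/x))^\times$. For $u=E(z)$ with $|z|^p<|x|^{-N}$, this equals
\[ p^{-m}\mathrm{Res}(x^Nd\widetilde z)=-p^{-1}\mathrm{Res}(zx^N\dl x).\]
By the same formula in length $1$, $\lambda(zx^Ng\dl x)$ has invariant $p^{-1}\mathrm{Res}(zx^Ng\dl x)$. Thus $\mathrm{Res}(zx^N(g-1)\dl x)=0$ for all these $z$, which means that $g-1\in\I_{x^{-N}}$.

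\emph{Necessity.} By transfer we may assume that $K$ is defectless. Modify the vector by $(F-1)V^i[y_i]$ for $i=0,1,\dots$ in turn, where $y_i$ is a best approximation to a root of $Y^p-Y=a_i$. Afterwards each $a_i$ is integral or $p$-independent. If all $a_i$ are integral, there is nothing to prove.

Otherwise let $s=\max|a_i|^{p^{n-1-i}}>1$. Over the fraction field of $\gr K$, consider the K\"ahler form $\sum\bar a_i^{p^{n-1-i}}\dl\bar a_i$, summed over the indices that attain $s$. Let $i$ be the least such index. The $(n-1-i)$-th power of the Cartier operator sends this form to $d\bar a_i\neq0$, so the form is nonzero.

Expand the $a_i$ by Lemma \ref{exp}. By what we have just shown, the solution $-\sum a_i^{p^{n-1-i}}\dl a_i$ has a coefficient of value $s$ with respect to the $\dl t_j$. By Lemma \ref{U}, $1/s$ is the largest bound. Hence this vector works for every $c\in\cH_\chi$. \qed

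\begin{thebibliography}{KLS}
\bibitem[Ka]{Ka} Kaplansky, I. \textit{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.
\bibitem[K89]{K89} Kato, K. \textit{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. 83 (1989), 101--131.
\bibitem[KLS]{KLS} Kato, K., Leal, I., Saito, T. \textit{Refined Swan conductors mod $p$ of one-dimensional Galois representations}, Nagoya Math. J. 236 (2019); arXiv:1809.01324.
\bibitem[KS]{KS} Kato, K., Saito, T. \textit{Coincidence of two Swan conductors of abelian characters}, arXiv:1904.08604.
\bibitem[KT]{KT} Kato, K., Thatte, V. \textit{Upper ramification groups for arbitrary valuation rings}, arXiv:1909.09832.
\bibitem[Ku]{Ku} Kuhlmann, F.-V. \textit{Elementary properties of power series fields over finite fields}, J. Symbolic Logic 66 (2001), 771--791.
\bibitem[MS]{MS} Merkurjev, A. S., Suslin, A. A. \textit{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 1011--1046.
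\bibitem[Mo]{Mo} Morandi, P. \textit{The Henselization of a valued division algebra}, J. Algebra 122 (1989), 232--243.
\bibitem[N]{N} Novacoski, J. \textit{Ramification invariants of pure extensions}, arXiv:2610.03909.
\bibitem[T16]{T16} Thatte, V. \textit{Ramification theory for Artin--Schreier extensions of valuation rings}, J. Algebra 456 (2016), 355--389.
\bibitem[T18]{T18} Thatte, V. \textit{Ramification theory for degree $p$ extensions of arbitrary valuation rings in mixed characteristic $(0,p)$}, J. Algebra 507 (2018); arXiv:1707.01692.
\bibitem[TW]{TW} Tignol, J.-P., Wadsworth, A. R. \textit{Value Functions on Simple Algebras, and Associated Graded Rings}, Springer (2015).
\bibitem[W]{W} Witt, E. \textit{Zyklische K\"orper und Algebren der Charakteristik $p$ vom Grad $p^n$}, J. Reine Angew. Math. 176 (1937), 126--140.
\end{thebibliography}
\end{document}
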